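# A gapless superfluid ground state of Fermi gases in species-selective optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A species-selective one-dimensional lattice has been predicted to turn an equal-density Fermi mixture into a gapless superfluid, on the basis of stability against uniform changes of the order parameter. We prove that such a phase can be the ground state of the unrestricted mean-field theory. The proof applies at zero temperature to a weakly attractive gas in a shallow lattice, with the contact interaction regularized on a grid. It keeps all Bloch bands and allows any mass ratio. The minimizing order parameter is unique up to a global phase and has the period of the lattice, which excludes FFLO states, vortex crystals and phase separation. The state has two compensated toroidal pockets of unpaired atoms above the threshold $|m_\uparrow V_\uparrow-m_\downarrow V_\downarrow|=8\sqrt{m_\uparrow m_\downarrow}\,\delta$. Here $V_\sigma$ are the lattice depths and $\delta$ is the BCS gap, and the threshold becomes exact as $\delta\to0$. We also derive two sum rules for the equal-mass single-band model. For closed Fermi surfaces and small hopping mismatch, they show that every unpolarized gapless solution passes the curvature test but has a negative superfluid density.

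## I. INTRODUCTION

Species-selective optical lattices give two atomic species different band structures in the same cloud [1], and they offer a route to pairing in mixed dimensions [2–5]. Iskin and Subaşı [3] studied an equal-density mixture of this kind in a single-band approximation. They found a gapless superfluid in which unpaired ↑ and ↓ atoms fill separate pockets of momentum space. They classified it as stable wherever the thermodynamic potential has positive curvature in the uniform order parameter. Competition with Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) states [6] and the role of higher bands were left open. Later work on these mixtures has concentrated on pairing fluctuations and the critical temperature [4,5].

Positive curvature is only a necessary condition, and gapless states often have a negative superfluid density [7]. Some polarized gapless states are known to be global minima among uniform states [8], and a gapped band can help to stabilize a gapless one [9]. For unpolarized systems with spin-dependent dispersions, comparisons have been made with selected modulated states [10]. In the two-dimensional altermagnetic gas, the stiffness was recently found to be negative throughout the gapless regime [11]. The rigorous results known to us either exclude modulations for matched Fermi surfaces [12], or treat mismatched ones with translation invariance assumed [13].

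Here we return to the real-space Hamiltonian of Ref. [3] and prove that, in an open region of parameters, an unpolarized gapless superfluid lies below every competing order parameter. The region lies at shallow lattices, where the Fermi surfaces are mismatched only near a Bragg plane. The mechanism that closes the gap there is known from magnetic superconductors [14], and self-consistent solutions in spin-dependent lattices were studied in Ref. [15]. Our contribution is the proof of global stability, which covers modulations of arbitrary amplitude and wavelength in all three directions.

Section II introduces the model and shows how the curvature test fails in the single-band limit. Section III states the main result and proves it in three steps, and Sec. IV gives our conclusions. The five appendices contain the estimates.

## II. FERMI GASES IN SPECIES-SELECTIVE LATTICES

### A. Hamiltonian

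We regularize the contact attraction on a cubic grid of unit spacing and write ($\hbar=1$)

$$
\hat H=\sum_{\mathbf r,\sigma}c^\dagger_{\mathbf r\sigma}\Big[-\frac{\nabla^2}{2m_\sigma}-\mu_\sigma+V_\sigma\sin^2\frac{\pi r_z}{d}\Big]c_{\mathbf r\sigma}
-g\sum_{\mathbf r}c^\dagger_{\mathbf r\uparrow}c^\dagger_{\mathbf r\downarrow}c_{\mathbf r\downarrow}c_{\mathbf r\uparrow}.
\tag{1}
$$

The operator $-\nabla^2$ has the symbol $\epsilon_{\mathbf k}=\sum_i2(1-\cos k_i)$, whose in-plane part we call $\epsilon_\perp$. The lattice period $d\ge3$ is any fixed integer, so the grid may be arbitrarily fine compared with the lattice. We put $G=2\pi/d$.

Let $m_+=2m_\uparrow m_\downarrow/(m_\uparrow+m_\downarrow)$, choose units with $2m_+=1$, and set $a_\sigma=m_+/m_\sigma$, so that $a_\uparrow+a_\downarrow=2$. We parametrize the chemical potentials as $\mu_\sigma=a_\sigma\mu+V_\sigma/2\pm h$, with the upper sign for ↑. The one-body operators are then

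$$
\xi_\sigma=a_\sigma\xi\mp h-\tfrac12V_\sigma\cos Gr_z,\qquad \xi=\epsilon-\mu .
$$

We assume $2[1-\cos(\pi/d)]<\mu<2$. The surface $\xi_{\mathbf k}=0$ is then convex, lies inside $|k_i|<\pi/2$, and crosses the first Bragg plane.

### B. Self-consistency equations

As in Ref. [3], we decouple the interaction in the pairing channel. We allow any complex order parameter $\Delta(\mathbf r)$ that is periodic on the infinite grid, with arbitrarily large periods. Let $\langle\cdot\rangle$ be the spatial average and $\tau$ the trace per site. At $T=0$ the thermodynamic potential per site is

$$
\Omega[\Delta]=\frac{\langle|\Delta|^2\rangle}{g}+\tau(\xi_\downarrow)+\min_{0\le\Gamma\le1}\tau(H[\Delta]\Gamma),
\qquad
H[\Delta]=\begin{pmatrix}\xi_\uparrow&\Delta\\ \bar\Delta&-\xi_\downarrow\end{pmatrix}.
\tag{2}
$$

The minimum is attained at $\Gamma=\theta(-H[\Delta])$. The order parameter equation and the condition of equal densities read

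$$
\frac{\Delta(\mathbf r)}{g}+\Gamma_{12}(\mathbf r,\mathbf r)=0,\qquad n_\uparrow-n_\downarrow=\tau(\Gamma)-1=0 .
\tag{3}
$$

We measure the coupling by the BCS gap $\delta$ of the gas without a lattice, and the depths by dimensionless numbers $v_\sigma\ge0$:

$$
\frac1g=\int_{\mathbf k}\frac1{2E_{\mathbf k}},\qquad E_{\mathbf k}=\sqrt{\xi_{\mathbf k}^2+\delta^2},\qquad
v_\sigma=\frac{m_\sigma V_\sigma}{4\delta\sqrt{m_\uparrow m_\downarrow}} .
\tag{4}
$$

Here $\int_{\mathbf k}=\int d^3k/(2\pi)^3$. For Bloch matrices the integral runs over the reduced zone.

Throughout, $L=\ln(1/\delta)$. The letters $c$ and $C$ denote positive constants that are independent of $\delta$, of the trial order parameter and of its periods.

### C. Single-band limit

We first show that the curvature test can mislead in the single-band model of Ref. [3]. For equal masses its dispersions are $k_\perp^2/2m+2t_\sigma(1-\cos k_zd)$. Write $t_\pm=(t_\uparrow\pm t_\downarrow)/2$, and similarly $\mu_\pm$.

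Consider any uniform unpolarized solution with $\Delta\neq0$ and a nonzero density of unpaired atoms. The sum rules of Appendix A give two results.

**(a)** If both Fermi surfaces are open, $\mu_\sigma>4t_\sigma$, the curvature is negative at every coupling.

**(b)** If $\mu_+/4t_+$ stays in a compact subset of $(0,1)$ and $|t_-|/t_+$ is sufficiently small, the curvature is positive but the in-plane superfluid density is negative.

In case (b), every such solution passes the test of Ref. [3], and every one lowers its energy by acquiring a pair momentum. The mismatch in this model extends over the whole Fermi surface. This suggests looking for a stable phase where the mismatch is confined to a small part of it.

## III. SADDLE-POINT GROUND STATE

For a periodic function $\psi$ with Fourier coefficients $\psi_{\mathbf q}$, define

$$
\mathcal D[\psi]=\delta^2\big\langle(|\psi|-1)^2\big\rangle+\sum_{\mathbf q}\min(\delta^2,|\mathbf q|^2)\,|\psi_{\mathbf q}|^2 .
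\tag{5}
$$

This vanishes only when $\psi$ is a constant phase.

**Main result.** *Fix the masses, $d$, $\mu$ and $v_\sigma\ge0$, with $|v_\uparrow-v_\downarrow|\ne2$. For every sufficiently small $\delta$ there are a number $h$ and a real $d$-periodic function $\Delta_*(r_z)$, with*

$$
|\Delta_*-\delta|\le\delta^{4/3},\qquad |h|\le\delta^{5/4},
\tag{6}
$$

*that have the following properties.*

*(i) They solve Eqs. (3), so the state is unpolarized.*

*(ii) The spectrum is gapped if $|v_\uparrow-v_\downarrow|<2$. If $|v_\uparrow-v_\downarrow|>2$, it has zero modes on two tori, which enclose equal volumes of unpaired ↑ and ↓ atoms.*

*(iii) For every periodic complex function $\psi(\mathbf r)$,*

$$
\Omega[\Delta_*\psi]-\Omega[\Delta_*]\ \ge\ \frac cL\,\mathcal D[\psi].
\tag{7}
$$

Since $\Delta_*>0$, every order parameter has the form $\Delta_*\psi$. Thus $\Delta_*$ is the unique minimizer up to a phase. Taking $\psi=e^{i\mathbf q\cdot\mathbf r}$ shows that the stiffness is positive in all directions.

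A global minimizer of $\Omega$ also minimizes the mean-field energy at its own densities, because the term $\sum_\sigma\mu_\sigma n_\sigma$ is then common to all competitors. This applies to macroscopic mixtures as well, so phase separation is excluded. All estimates below are locally uniform in $\mu$ and $v_\sigma$, and the result therefore covers an open region of $(g,V_\uparrow,V_\downarrow,\mu)$.

### A. Rigidity of the BCS state

Let $\Omega_0$ be the potential (2) with $V_\sigma=h=0$. Let $H_0$ and $\Gamma_0$ be the corresponding operators at $\Delta=\delta$. In Appendix B we show that

$$
\Omega_0[\delta\psi]-\Omega_0[\delta]\ge\frac cL\,\mathcal D[\psi]
\tag{8}
$$

for all periodic $\psi$. The rest of the proof shows that the lattice cannot use up this margin, even when it closes the gap.

### B. Topological transition at the Bragg plane

Take any real $d$-periodic $\Delta=\delta+u(r_z)$ and any $h$ within the bounds (6), and write $H[\Delta]=H_0+Y$. The Bloch matrices have dimension $2d$. The eigenvalues of $H_0$ are $(a_\uparrow-a_\downarrow)\xi/2\pm E$, and their moduli are comparable to $E$.

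The lattice couples $\mathbf k$ to $\mathbf k+G\hat{\mathbf z}$, and

$$
\xi_{\mathbf k+G\hat{\mathbf z}}-\xi_{\mathbf k}=4\sin(G/2)\sin(k_z+G/2).
\tag{9}
$$

Since $\mu<2$, both energies vanish only on the ring $k_z=G/2$ (mod $G$), $\epsilon_\perp=\epsilon_B$, where $\epsilon_B=\mu-2[1-\cos(G/2)]$. Near this ring we use the in-plane polar angle $\varphi$ and the coordinates

$$
x=\sqrt{a_\uparrow a_\downarrow}\,\frac{\epsilon_\perp-\epsilon_B}{\delta},\qquad
y=2\sqrt{a_\uparrow a_\downarrow}\,\sin(G/2)\,\frac{k_z-G/2}{\delta}.
$$

Fix a large constant $x_0$. Outside the square $|x|,|y|\le x_0$, one member of each coupled pair has $|\xi|\ge cx_0\delta$. Hence $\||H_0|^{-1/2}Y|H_0|^{-1/2}\|\le1/2$ there. It follows that $|H|\ge c\delta$ and that $H$ has exactly $d$ negative eigenvalues.

Inside the square, all but four levels lie at energies of order one. The four low eigenvalues of $(H+h)/\delta$ agree, up to $O(\delta^{1/3})$, with those of

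$$
\mathsf H(x,y)=\begin{pmatrix}s\,(x+y\rho_3-v_\uparrow\rho_1)&1\\ 1&-s^{-1}(x+y\rho_3-v_\downarrow\rho_1)\end{pmatrix}.
$$

Here $s=\sqrt{m_\downarrow/m_\uparrow}$, and the Pauli matrices $\rho_i$ act on the two Bragg-coupled waves. The identity $\det(AB+1)=\det A\det B+\mathrm{tr}\,AB+1$ for $2\times2$ matrices gives

$$
p(x,y)\equiv\det\mathsf H=(x^2-y^2-P_0)^2+4y^2-P_1,
\tag{10}
$$

where

$$
P_0=\tfrac12(v_\uparrow^2+v_\downarrow^2)-1,\qquad
P_1=P_0^2-(1+v_\uparrow v_\downarrow)^2=\tfrac14(v_\uparrow+v_\downarrow)^2\big[(v_\uparrow-v_\downarrow)^2-4\big].
$$

Let $p_\delta(x,y)$ be the determinant of the exact Schur complement of $H/\delta$ on these four states. It vanishes exactly at the zero modes of $H$. As $\delta\to0$ it converges to $p$ with all derivatives on compact sets, uniformly within the bounds (6).

If $|v_\uparrow-v_\downarrow|<2$, then $p>0$ and the spectrum is gapped.

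If $|v_\uparrow-v_\downarrow|>2$, then $0<\sqrt{P_1}<P_0$. The equation $p=0$ is an ellipse in the variables $(x^2-y^2,y)$, on which $x^2-y^2>0$. It therefore describes two analytic closed curves, one with $x>0$ and one with $x<0$, and $\nabla p\ne0$ on both. These curves persist for $p_\delta$, and together with $\varphi$ they generate two tori.

A simple eigenvalue crosses zero transversally on each torus. Moreover, $\mathsf H(-x,-y)$ is unitarily equivalent to $-\mathsf H(x,y)$, by conjugation with $\mathrm{diag}(\rho_3,-\rho_3)$. One torus thus contains an extra negative level, which is an unpaired ↑ atom. The other lacks one, which corresponds to an unpaired ↓ atom.

Appendix C shows that $u$ and $h$ can be chosen to solve Eqs. (3). This proves (i) and (ii). The density in each pocket is

$$
n_{\rm pocket}=\frac{N_\perp\,\mathcal A\,\delta^2}{4\pi a_\uparrow a_\downarrow\sin(\pi/d)}\,[1+o(1)],
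\tag{11}
$$

where $N_\perp$ is the in-plane density of states at $\epsilon_B$ and $\mathcal A$ is the area enclosed by one of the curves $p=0$.

### C. Stability against arbitrary order parameters

Write $H_*=H[\Delta_*]$ and $\Gamma_*=\theta(-H_*)$. For a periodic operator $A$, define the local norm

$$
\|A\|_{\rm loc}^2=\Big\langle\sum_{|\mathbf r'-\mathbf r|\le1}|A(\mathbf r,\mathbf r')|^2\Big\rangle,
$$

where $|\cdot|$ is the Hilbert-Schmidt norm in the internal indices. Let $W$ be a periodic Hermitian perturbation with only on-site and nearest-neighbor elements. The energy that it gains beyond first order is

$$
R_*(W)=-\min_{0\le\Gamma\le1}\tau[(H_*+W)(\Gamma-\Gamma_*)].
$$

We define $R_0$ in the same way from $H_0$ and $\Gamma_0$. In Appendices D and E we prove that

$$
R_*(W)\le R_0(W')+C\delta^{1/4}L^2\,\|W'\|_{\rm loc}^2
\tag{12}
$$

for any two such perturbations with $\|W-W'\|_{\rm loc}\le\delta^{1/3}\|W'\|_{\rm loc}$. The perturbations need not be small. The bound also holds when they act on two identical copies of the system.

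We cannot apply Eq. (12) directly to $\Delta-\Delta_*$, because a slowly winding phase makes this difference large while $\mathcal D$ stays small. Gauging away the phase would introduce singularities at vortices. We avoid both problems by treating $\Delta$ and $\bar\Delta$ together, since their windings cancel in SU(2). This device is borrowed from Whitehead's lemma in K-theory.

Let $\Delta=\Delta_*\psi$, and let $\phi$ be the part of $\psi$ with $|\mathbf q|\le\delta$. Define

$$
U(\phi)=\frac{1}{\sqrt{|\phi|^2+(1-|\phi|)^2}}
\begin{pmatrix}\phi&1-|\phi|\\ |\phi|-1&\bar\phi\end{pmatrix}\in\mathrm{SU}(2).
$$

This is a globally Lipschitz function of $\phi$, and it equals $\mathrm{diag}(\phi,\bar\phi)$ when $|\phi|=1$. Put $U_{\mathbf r}=U(\phi(\mathbf r))$ and $w=\mathrm{diag}(\psi,\bar\psi)\,U^\dagger-1$. Then

$$
|w|\le C\big(|\psi-\phi|+\big||\psi|-1\big|\big),\qquad
|U_{\mathbf r}-U_{\mathbf r'}|\le C|\phi(\mathbf r)-\phi(\mathbf r')| .
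\tag{13}
$$

The operators $\xi_\sigma$ are real, so $\Omega[\bar\Delta]=\Omega[\Delta]$. Rotating the two ↓ components of $H[\Delta]\oplus H[\bar\Delta]$ by $U$ gives two copies of $H_*$ plus a perturbation $W$. Its elements are

$$
W_{12}=W_{21}^\dagger=\Delta_*w,\qquad
W_{22}(\mathbf r,\mathbf r')=a_\downarrow(U_{\mathbf r}U_{\mathbf r'}^\dagger-1)\quad\text{for }|\mathbf r-\mathbf r'|=1 .
$$

The terms of the energy linear in $w$ cancel by Eq. (3). In SU(2) we also have $\mathrm{tr}(U_{\mathbf r}U_{\mathbf r'}^\dagger-1)=-|U_{\mathbf r}-U_{\mathbf r'}|^2/2$. We thus obtain the exact identity

$$
2\big(\Omega[\Delta]-\Omega[\Delta_*]\big)=\frac{\langle\Delta_*^2|w|^2\rangle}{g}
-\frac{a_\downarrow}{2}\Big\langle\sum_{|\mathbf r'-\mathbf r|=1}|U_{\mathbf r}-U_{\mathbf r'}|^2\,\Gamma_{*,22}(\mathbf r',\mathbf r)\Big\rangle-R_*(W).
\tag{14}
$$

The same identity holds for $2(\Omega_0[\delta\psi]-\Omega_0[\delta])$, with the same $U$ and $w$. One replaces $\Delta_*$, $\Gamma_*$ and $R_*(W)$ by $\delta$, $\Gamma_0$ and $R_0(W')$, where $W'_{12}=\delta\,w$ and $W'_{22}=W_{22}$.

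We now compare the two identities term by term. Equation (13) and Parseval's identity give $\|W'\|_{\rm loc}^2\le C\mathcal D[\psi]$. Since $1/g\le CL$, the first terms differ by at most $C\delta^{1/3}L\mathcal D$. The kernels of $\Gamma_*$ and $\Gamma_0$ differ by $O(\delta^{1/4})$ (Appendix C), so the second terms differ by at most $C\delta^{1/4}\mathcal D$. The third terms are compared by Eq. (12). With Eq. (8), we conclude that

$$
\Omega[\Delta_*\psi]-\Omega[\Delta_*]\ge\Big(\frac cL-C\delta^{1/4}L^2\Big)\mathcal D[\psi].
$$

For small $\delta$ this is Eq. (7), which proves (iii).

## IV. CONCLUSIONS

We have shown that a species-selective lattice can produce an unpolarized gapless superfluid that is the global mean-field ground state. For equal masses and $V_\downarrow=0$, the gapless phase sets in at $V_\uparrow=8\delta$ in the weak-coupling limit. The pockets contribute a susceptibility of order $\delta$, while the gapped remainder of the Fermi surface supplies a rigidity of order at least $1/L$. The phase has a sharp signature: the difference of the two quasimomentum distributions, summed over bands, is $+1$ inside one torus, $-1$ inside the other, and zero elsewhere.

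Several questions remain open. First, our lattices are shallow, with depths proportional to $\delta$. For deep lattices we have only the instability results of Sec. II C, which do not decide the case of large hopping mismatch with a closed Fermi surface. Second, we have not computed how small $\delta$ must be, and our constants depend on the grid. Third, like Ref. [3], we have omitted Hartree terms, fluctuations beyond the saddle point, and the trap.

## APPENDIX A: SUM RULES FOR THE SINGLE-BAND MODEL

Take $\Delta>0$. At fixed $k_z$ define

$$
\mu_z=\mu_+-2t_+(1-\cos k_zd),\qquad h_z=\mu_--2t_-(1-\cos k_zd),\qquad E_z=\sqrt{\mu_z^2+\Delta^2}.
$$

With $E=\sqrt{\xi^2+\Delta^2}$, the curvature [3] and the in-plane superfluid density [7] are positive multiples of

$$
\mathcal C=\int dk_z\int_{-\mu_z}^\infty d\xi\;\Delta^2\Big[\frac{\theta(E-|h_z|)}{E^3}-\frac{\theta'(E-|h_z|)}{E^2}\Big],
$$

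$$
\mathcal S=\int dk_z\int_{-\mu_z}^\infty d\xi\;\Big[1-\frac\xi E\,\theta(E-|h_z|)-(\xi+\mu_z)\,\theta'(E-|h_z|)\Big].
$$

Here $\theta'$ is the Dirac delta function. Put $F=1$ for $|h_z|<\Delta$ and $F=1-|h_z|/\sqrt{h_z^2-\Delta^2}$ otherwise. The $\xi$ integrals are elementary:

| Region of $k_z$ | Integrand of $\mathcal C$ | Integrand of $\mathcal S$ |
|---|---|---|
| I: outside II and III | $2F-1+\mu_z/E_z$ | $2\mu_zF+E_z-\mu_z$ |
| II: $\lvert h_z\rvert>E_z$ | $F$ | $\mu_zF$ |
| III: $\Delta<\lvert h_z\rvert<E_z$ and $\mu_z<0$ | $1+\mu_z/E_z$ | $E_z+\mu_z$ |

An unpolarized state with unpaired atoms has both kinds of pocket. The interval $|h_z|\le\Delta$ therefore lies strictly inside the band $-1<\zeta<1$, where $\zeta=\cos k_zd$. The function $f(\zeta)=1-h_z/\sqrt{h_z^2-\Delta^2}$ is analytic off that interval, decays as $\zeta^{-2}$, and has real part $F$ on the real axis.

Integrate $f/\sqrt{\zeta^2-1}$ and $\zeta f/\sqrt{\zeta^2-1}$ around the band and expand the contour to infinity. This gives $\int F\,dk_z=\int\mu_zF\,dk_z=0$. Subtracting twice these integrals yields the sum rules

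$$
\mathcal C=-\int_{\rm I}\Big(1-\frac{\mu_z}{E_z}\Big)+\int_{\rm II}|F|+\int_{\rm III}\Big(1+\frac{\mu_z}{E_z}+2|F|\Big),
\tag{A1}
$$

$$
\mathcal S=\int_{\rm I}(E_z-\mu_z)+\int_{\rm II}\mu_z|F|+\int_{\rm III}\big(E_z-|\mu_z|-2|\mu_zF|\big).
\tag{A2}
$$

In case (a) we have $\mu_z>|h_z|$ everywhere. Only region I occurs, so $\mathcal C<0$.

In case (b), set $t_+=1$ and label the species so that $t_->0$. Then $h_z=t_-\mu_z-h_0$ for a constant $h_0$, and $|h_z|\le4t_-$. The existence of the ↓ pocket requires $h_0\ge\Delta\sqrt{1-t_-^2}$. That pocket has volume at most $Ch_0$, whereas the ↑ pocket would have volume at least $ct_-$ if $h_0\ll t_-$. Equal densities therefore force $h_0\ge ct_-$. Hence $\max(|\mu_z|,|h_z|)\ge ct_-$ for all $k_z$.

In region I we have $E_z\ge|h_z|$ and $\mu_z\ge-\Delta t_-$, so $E_z-\mu_z\le C\Delta^2/E_z$. In region II we have $\mu_z|F|\le\Delta^2/|h_z|$. Since $\mu_z$ has only simple zeros, the first term of Eq. (A1) and the first two terms of Eq. (A2) are bounded by $C\Delta^2/t_-$.

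In region III we have $|\mu_zF|\ge E_z-|\mu_z|$ and $|F|\ge\Delta^2/2h_z^2$. This region contains a fixed interval on which $\mu_z\le-c$. It contributes at least $c\Delta^2/t_-^2$ to $\mathcal C$ and at most $-c\Delta^2/t_-^2$ to $\mathcal S$. These terms dominate for small $t_-$, which proves (b).

## APPENDIX B: LOWER BOUND FOR THE BCS POTENTIAL

We use a quantitative zero-temperature form of the argument in Ref. [12]. Let $\Delta=\delta\psi$, and write the minimizing projection in $\Omega_0[\Delta]$ as

$$
\Gamma=\begin{pmatrix}\gamma_\uparrow&\alpha\\ \alpha^\dagger&1-\gamma_\downarrow\end{pmatrix}.
$$

Then $\alpha\alpha^\dagger=\gamma_\uparrow-\gamma_\uparrow^2$ and $\alpha^\dagger\alpha=\gamma_\downarrow-\gamma_\downarrow^2$. With $\gamma_0=(1-\xi/E)/2$ we have

$$
\tau(\xi\gamma)=\tau[E(\gamma-\gamma_0)^2]+\tau[E(\gamma-\gamma^2)]-\tau(E\gamma_0^2).
$$

Let $\alpha_{\mathbf q}(\mathbf k)$ be the element of $\alpha$ from $\mathbf k$ to $\mathbf k+\mathbf q$. Abbreviate $E'=E_{\mathbf k+\mathbf q}$ and $D=a_\uparrow E'+a_\downarrow E$. Completing the square in $\alpha$, we find that $\Xi=\Omega_0[\Delta]-\Omega_0[\delta]$ is a sum of nonnegative terms:

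$$
\Xi=\sum_\sigma a_\sigma\tau[E(\gamma_\sigma-\gamma_0)^2]+\sum_{\mathbf q}\int_{\mathbf k}D\Big|\alpha_{\mathbf q}+\frac{\Delta_{\mathbf q}}D\Big|^2+\sum_{\mathbf q}\kappa_{\mathbf q}|\Delta_{\mathbf q}|^2,
\tag{B1}
$$

$$
\kappa_{\mathbf q}=\frac1g-\int_{\mathbf k}\frac1D=\int_{\mathbf k}\frac{a_\uparrow a_\downarrow(E'-E)^2}{4EE'D}.
$$

We first bound $\kappa_{\mathbf q}$. The functions $(\epsilon_{\mathbf k+\mathbf q}-\epsilon_{\mathbf k})/|\mathbf q|$, together with their limits as $\mathbf q\to0$, form a compact $C^1$ family. None vanishes on the whole convex Fermi surface. Each therefore has a definite sign, and modulus at least $c$, in some ball of fixed radius centered on that surface.

In this ball, the points at which $\xi_{\mathbf k}$ has the same sign and $\delta\le|\xi_{\mathbf k}|\le2\delta$ fill a volume of at least $c\delta$. At these points $E'-E\ge c|\mathbf q|$. Hence $\kappa_{\mathbf q}\ge c\min(1,|\mathbf q|^2/\delta^2)$, which controls the second term of $\mathcal D$.

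For the first term, let $B=\alpha+(2E)^{-1}\Delta$. Its elements are

$$
B_{\mathbf q}=\Big(\alpha_{\mathbf q}+\frac{\Delta_{\mathbf q}}{D}\Big)+\Delta_{\mathbf q}\,\frac{a_\downarrow(E-E')}{2E'D},
$$

so Eq. (B1) gives $\delta\,\tau(B^\dagger B)\le C\Xi$.

Let $e$ be the unit vector at site $\mathbf r$. Put $\tilde\gamma=\gamma_\downarrow-\gamma_0$ and $b^2=\int_{\mathbf k}(2E)^{-2}\ge c/\delta$. Then $\|(2E)^{-1}\Delta e\|=b|\Delta(\mathbf r)|$, and

$$
\|\alpha e\|^2+\|\tilde\gamma e\|^2=b^2\delta^2+I,\qquad I=\mathrm{Re}\,\langle(1-2\gamma_0)e|\tilde\gamma e\rangle .
$$

It follows that

$$
b\,\big||\Delta(\mathbf r)|-\delta\big|\le\|Be\|+\|\tilde\gamma e\|+\frac{|I|}{b\delta}.
$$

The Cauchy-Schwarz inequality gives $I^2\le CL\|E^{1/2}\tilde\gamma e\|^2$, and $E\ge\delta$ gives $\delta\|\tilde\gamma e\|^2\le\|E^{1/2}\tilde\gamma e\|^2$. Squaring and averaging over $\mathbf r$ yields $\langle(|\Delta|-\delta)^2\rangle\le CL\,\Xi$. This proves Eq. (8).

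## APPENDIX C: SELF-CONSISTENT SOLUTION AT T = 0

Let $\eta=\delta^{1/4}$. Let $\mathcal B$ be the set $|\epsilon_\perp-\epsilon_B|\le\eta^2$, $|k_z-G/2|\le\eta^2$, and let $E_{\min}(\mathbf k)=\min_nE_{\mathbf k+nG\hat{\mathbf z}}$. Then

$$
\int_{\mathbf k}E_{\min}^{-1}\le CL,\qquad \int_{\mathcal B}E_{\min}^{-1}\le C\eta^2L .
\tag{C1}
$$

Outside $\mathcal B$, Eq. (9) shows that one member of each lattice-coupled pair has $E\ge c\eta^2$. Together with the bounds (6), this gives

$$
z(\mathbf k)\equiv\big\||H_0|^{-1/2}Y|H_0|^{-1/2}\big\|\le C\eta\,(\delta/E_{\min})^{1/2}.
\tag{C2}
$$

We expand $\Gamma=\frac12-\int\frac{d\omega}{2\pi}(H-i\omega)^{-1}$ in powers of $Y$. Between eigenstates of $H_0$ with energies $e_i$ and $e_j$, the term of order $n\ge1$ is bounded by

$$
z^n\int\frac{d\omega}{2\pi}\frac{|e_ie_j|^{1/2}}{|e_i-i\omega||e_j-i\omega|}\le Cz^n\min\big(1,\,L|e_j/e_i|^{1/2}\big).
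$$

Consequently, outside $\mathcal B$,

$$
\|\Gamma-\Gamma_0\|\le C\eta,\qquad \big\||H_0|^{1/2}(\Gamma-\Gamma_0)|H_0|^{-1/2}\big\|\le C\eta L .
\tag{C3}
$$

Inside $\mathcal B$ we have $\|\Gamma-\Gamma_0\|\le C\delta/E_{\min}$. This follows from the same series when $E_{\min}/\delta$ is large, and it is trivial otherwise. In particular, the real-space kernel of $\Gamma-\Gamma_0$ is $O(\eta)$.

Next let $M$ be the real symmetric $d\times d$ matrix defined by $\Omega_0[\delta+u]-\Omega_0[\delta]=\langle uMu\rangle+O(u^3)$. Equation (8) implies $M\ge c/L$. We claim that

$$
\frac{\delta+u}{g}+\Gamma_{12}(\mathbf r,\mathbf r)=Mu+O(\delta^{3/2}L).
\tag{C4}
$$

The zeroth order vanishes by Eq. (4), the first order in $u$ is $Mu$, and the first order in $h$ vanishes. Three errors remain:

1. The set $\mathcal B$ contributes at most $C\int_{\mathcal B}\delta/E_{\min}$, both to $\Gamma-\Gamma_0$ and to its linearization.
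2. Higher orders outside $\mathcal B$ contribute at most $C\int_{\mathbf k}z^2$.
3. The first order in $V_\sigma$ contains one anomalous propagator, bounded by $C\delta/(\omega^2+E^2)$, and one normal propagator. Outside $\mathcal B$ its momentum integrand is at most $C\delta^2/(E_{\mathbf k}E_{\mathbf k+G\hat{\mathbf z}})\le C\delta^{3/2}/E_{\min}$.

Each error is $O(\delta^{3/2}L)$ by Eqs. (C1) and (C2), which proves the claim.

In the gapped case, $n_\uparrow=n_\downarrow$ throughout the bounds (6). In the gapless case, define

$$
N(t)=\int dx\,dy\,\big[\#\{\text{eigenvalues of }\mathsf H\text{ below }t\}-2\big].
$$

By Sec. III B, $N$ is odd and $N'(0)>0$. The polarization satisfies

$$
(n_\uparrow-n_\downarrow)/\delta^2=J\,N\big(h/\delta+O(\delta^{1/3})\big)+O(\delta),
$$

where $J>0$ is a constant Jacobian. It therefore has the sign of $h$ at $|h|=\delta^{5/4}$.

Now consider the map

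$$
u\mapsto u-M^{-1}\Big[\frac{\delta+u}{g}+\Gamma_{12}(\mathbf r,\mathbf r)\Big],\qquad h\mapsto h-(n_\uparrow-n_\downarrow),
$$

with the new $h$ truncated to $[-\delta^{5/4},\delta^{5/4}]$. The map is real because $H$ is real. It is continuous because the zero modes occupy a set of momenta of measure zero. By Eq. (C4), the new $u$ is $O(\delta^{3/2}L^2)$, so the box (6) is mapped into itself.

Brouwer's theorem gives a fixed point. The sign of the polarization at the ends of the interval ensures that the truncation is inactive there. The fixed point therefore solves Eqs. (3).

## APPENDIX D: SUSCEPTIBILITY OF THE POCKETS

Choose $\lambda_0=t_0\delta$ with a small constant $t_0$. By Sec. III B, each Bloch matrix of $H_*$ has at most one eigenvalue $\lambda(\mathbf k)$ in $(-2\lambda_0,2\lambda_0)$, and none in the gapped case. Where it exists, $|\lambda|$ is comparable to $\delta|p_\delta|$. We show that, for $0<t\le\lambda_0$ and all $\mathbf q$,

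$$
\int_{|\lambda|<t}1\le C\delta t,\qquad
\chi(\mathbf q)\equiv\int_{-\lambda_0<\lambda(\mathbf k)<0<\lambda(\mathbf k+\mathbf q)<\lambda_0}\frac1{\lambda(\mathbf k+\mathbf q)-\lambda(\mathbf k)}\le C\delta .
\tag{D1}
$$

Near each torus we use coordinates $(p_\delta,\vartheta,\varphi)$, where $\vartheta$ runs along the closed curve. The volume element is comparable to $\delta^2\,dp_\delta\,d\vartheta\,d\varphi$, which proves the first bound.

For the second we use the sublevel estimate [16]: if $|f^{(j)}|\ge c$ on an interval, with $j\ge1$, then the set $\{|f|\le t\}$ has length at most $Ct^{1/j}$.

This extends to a smoothly parametrized compact family of analytic functions on a torus or a circle, provided none is identically zero. At each point, each member has a nonzero value or a nonzero directional derivative of finite order. A finite cover and Fubini's theorem then bound the measure of $\{|f|\le t\}$ by $Ct^a$ for some $a>0$. The bound is uniform over the family and over its sufficiently small smooth perturbations.

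For $\mathbf q\neq0$ in the reduced zone, put

$$
\ell=\min(1,|\mathbf q|/\delta),\qquad f_{\mathbf q}=\frac{p_\delta(\mathbf k+\mathbf q)-p_\delta(\mathbf k)}{\ell}.
$$

We claim that, on each small level surface of $p_\delta$, the part of the integration domain with $|f_{\mathbf q}|\le t$ has $(\vartheta,\varphi)$ measure at most $Ct^a$. Fix a large constant $S$ and distinguish two cases.

**Small momenta, $|\mathbf q|\le S\delta$.** As $\delta\to0$, the functions $f_{\mathbf q}$ converge smoothly and uniformly to

$$
\frac{p\big(x+\mathbf v(\varphi)\cdot\mathbf q_\perp/\delta,\ y+v_zq_z/\delta\big)-p(x,y)}{\ell}.
$$

Here $(\mathbf v,v_z)=\sqrt{a_\uparrow a_\downarrow}\,\nabla\epsilon$ on the Bragg ring. These functions form a compact analytic family once their directional limits at $\mathbf q/\delta\to0$ are included.

No member vanishes identically on either torus. If $\mathbf q_\perp\ne0$, varying $\varphi$ would otherwise make a quartic polynomial in $x$ vanish on an interval. If $\mathbf q_\perp=0$, an extreme point of the curve is shifted out of the strip $4y^2\le P_1$. A directional limit could vanish only if $\partial_xp$ or $\partial_yp$ vanished along an entire regular closed curve, which is impossible. The claim follows for small $t_0$ and $\delta$.

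**Large momenta, $|\mathbf q|>S\delta$.** Both $\mathbf k$ and $\mathbf k+\mathbf q$ lie near the ring. Hence $|\mathbf q_\perp|\ge\delta$ and $|q_x|,|q_y|\le\pi-c$. Fix $p_\delta(\mathbf k)$ and $\vartheta$. Since $\partial_x^4p_\delta\ge c$, the condition $|f_{\mathbf q}|\le t$ confines $x(\mathbf k+\mathbf q)$ to a bounded number of intervals of length $Ct^{1/4}$.

The same is then true of $[\epsilon_\perp(\mathbf k+\mathbf q)-\epsilon_\perp(\mathbf k)]/|\mathbf q_\perp|$. These functions of $\varphi$, with their limits, form a compact analytic family. None is constant, because the part odd in $\mathbf k_\perp$ is $2\sum_i\sin q_i\sin k_i/|\mathbf q_\perp|$. Applying the sublevel bound to these functions minus constants proves the claim.

Finally, the eigenvalues are Lipschitz in $\mathbf k$, and only one lies in $(-2\lambda_0,2\lambda_0)$. The opposite signs in $\chi$ therefore force $|p_\delta(\mathbf k)|\le C\ell$. For $0<\nu<\min(a,1)$, the denominator of $\chi$ is at least $c\delta|p_\delta|^{1-\nu}(\ell|f_{\mathbf q}|)^\nu$, and the integral of $|f_{\mathbf q}|^{-\nu}$ over $(\vartheta,\varphi)$ is uniformly bounded. Thus

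$$
\chi(\mathbf q)\le C\delta\,\ell^{-\nu}\int_0^{C\ell}p^{\nu-1}dp\le C\delta .
$$

## APPENDIX E: COMPARISON OF THE TWO RESPONSES

Let $0\le\Gamma\le1$ be periodic. Put $Q=\Gamma-\Gamma_*$ and $K=\tau(H_*Q)$. Working with two copies of the system changes only the constants below.

Let $Q_{++}\ge0$ and $Q_{--}\le0$ be the diagonal blocks of $Q$ with respect to the sign of $H_*$. From $\Gamma^2\le\Gamma$ we get $Q^2\le Q_{++}-Q_{--}$. In the eigenbasis of $H_*$, with eigenvalues $\lambda_n$, this gives

$$
K\ge\frac12\sum_{\mathbf q,n,n'}\int_{\mathbf k}\big(|\lambda_n(\mathbf k+\mathbf q)|+|\lambda_{n'}(\mathbf k)|\big)\,|Q_{nn'}(\mathbf k+\mathbf q,\mathbf k)|^2 .
\tag{E1}
$$

For any periodic $A$, Parseval's identity gives

$$
\|A\|_{\rm loc}^2\le C\sum_{\mathbf q}\Big(\int_{\mathbf k}\|A(\mathbf k+\mathbf q,\mathbf k)\|\Big)^2 .
\tag{E2}
$$

We now construct a trial state for $H_0$. Define $X=\Gamma_0\Gamma_*+(1-\Gamma_0)(1-\Gamma_*)$ outside $\mathcal B$ and $X=0$ inside, and set $Q'=XQX^\dagger$. Since $X\Gamma_*X^\dagger\le\Gamma_0$ and $X(1-\Gamma_*)X^\dagger\le1-\Gamma_0$, we have $0\le\Gamma_0+Q'\le1$. We claim that

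$$
\tau(H_0Q')\le(1+C\eta L)K,\qquad \|Q-Q'\|_{\rm loc}^2\le C\eta^2LK .
\tag{E3}
$$

For the first bound, take a Bloch vector $f$ outside $\mathcal B$ in the positive subspace of $H_*$. Then $\Gamma_0f=(\Gamma_0-\Gamma_*)f$, and Eqs. (C2) and (C3) give

$$
\langle f|H_*|f\rangle\ge(1-C\eta L)\,\big\||H_0|^{1/2}f\big\|^2\ge(1-C\eta L)\,\langle Xf|H_0|Xf\rangle .
$$

The negative subspace is treated in the same way. The operator $X^\dagger H_0X$ is block diagonal, so tracing against $Q_{++}$ and $Q_{--}$ proves the bound.

For the second bound, we split the matrix elements of $Q$ into three classes. The treatment of the last two follows the positive-density Lieb-Thirring method of Ref. [17].

**At least one energy has modulus $\ge\lambda_0$.** The weight in Eq. (E1) is then at least $cE_{\min}$ at both momenta, because $\|Y\|\le C\delta$. The function $\beta(\mathbf k)=\|1-X(\mathbf k)\|$ is at most $C\eta$ outside $\mathcal B$ and equals one inside. In $Q-XQX^\dagger$, these elements are multiplied by at most $\beta(\mathbf k)+\beta(\mathbf k+\mathbf q)$. Equations (E1) and (E2) and the Cauchy-Schwarz inequality bound their squared local norm by

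$$
CK\int_{\mathbf k}\frac{\beta^2}{E_{\min}}\le C\eta^2LK .
$$

**Both energies are small and have opposite signs.** Here $X=0$. The same argument gives $CK\sup_{\mathbf q}\chi(\mathbf q)\le C\delta K$.

**Both energies are small and have the same sign.** Again $X=0$, and we use Rumin's argument [18]. Let $\Pi_t$ project on $t<H_*<\lambda_0$, and put $A=\Pi_0Q\Pi_0$, so that $0\le A\le1$. For a basis vector $e$ on one site, let $\varrho=\langle e|A|e\rangle$. The first bound in Eq. (D1) gives $\|A^{1/2}\Pi_te\|\ge\sqrt\varrho-\sqrt{C\delta t}$. Hence

$$
K\ge\int_0^\infty\tau(\Pi_tA\Pi_t)\,dt\ge\frac c\delta\Big\langle\sum_e\varrho^2\Big\rangle\ge\frac{c}{\delta}\|A\|_{\rm loc}^2 ,
$$

where the last step uses $A\ge0$. The negative block is treated in the same way, with $-Q$ in place of $Q$. This completes the proof of Eq. (E3).

The analog of Eq. (E1) for $H_0$, combined with Eqs. (E2) and (C1), gives $\|Q'\|_{\rm loc}^2\le CL\,\tau(H_0Q')$. By Eq. (E3), therefore, $\|Q\|_{\rm loc}^2\le CLK$.

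Finally, let $\Gamma$ be the optimizer in $R_*(W)$. Then $0\le R_*(W)=-K-\tau(WQ)$, so $K\le\|W\|_{\rm loc}\|Q\|_{\rm loc}$ and hence $K\le CL\|W\|_{\rm loc}^2$. Using $\Gamma_0+Q'$ as a trial state in $R_0(W')$, we obtain

$$
R_*(W)\le R_0(W')+C\eta LK+\|W'\|_{\rm loc}\|Q-Q'\|_{\rm loc}+\|W-W'\|_{\rm loc}\|Q\|_{\rm loc}.
$$

Each of the last three terms is at most $C\eta L^2\|W'\|_{\rm loc}^2$. This proves Eq. (12).
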